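# Invariant effective, moving and nef cones of the moduli space of marked del Pezzo surfaces of degree two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be the Hacking–Keel–Tevelev compactification of the moduli space of marked del Pezzo surfaces of degree two, and let $X=Y/W(E_7)$. We calculate the effective, moving and nef cones of $X$. They have four, nine and five extremal rays respectively. Every nef divisor on $X$ is semiample, and every prime divisor outside the boundary is big.

## 1. Introduction

The morphisms from a projective variety are governed by its nef cone, and its rational contractions by its moving and effective cones. For a moduli space one may hope to read these cones off from the boundary. For $\overline M_{0,n}$ this hope is not justified. The effective cone is already non-polyhedral for $n=7$ [B], and counterexamples have been announced to the F-conjecture, which asserts that nefness can be tested on one-dimensional strata [F].

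Symmetric divisors behave better. Keel and McKernan [KM] found the effective cone of $\overline M_{0,n}/S_n$ for all $n$, and its nef cone for $n\le11$. Rulla [R] found the effective cones when one or two points are distinguished.

Hacking, Keel and Tevelev [HKT] constructed analogues of $\overline M_{0,n}$ for the root systems $E_6$ and $E_7$. These compactify the moduli spaces of marked del Pezzo surfaces of degrees three and two, and the Weyl group replaces the symmetric group. Schock [S] determined the invariant cones of divisors and curves for $E_6$, where the invariant Picard number is two. To our knowledge the case of $E_7$, where it is four, has not been treated. We settle it here.

Let $B_1,B_2,B_3,B_7$ be the sums of the boundary divisors of $Y$ of types $A_1$, $A_2$, $A_3\times A_3$, $A_7$. Write
$$(a,b,c,d):=aB_1+bB_2+cB_3+dB_7 .$$
We identify $N^1(X)$ with $N^1(Y)^{W(E_7)}$ by pull-back.

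**Theorem.**

1. *The effective cone of $X$ is simplicial, generated by $B_1,B_2,B_3,B_7$.*
2. *The moving cone of $X$ is given by*
$$\tfrac34a\le b\le 3a,\qquad \tfrac45b\le c\le 2b,\qquad \tfrac13b\le d\le\tfrac76c,\qquad c\le a+2d. \tag{1}$$
3. *The nef cone of $X$ is generated by*
$$N_1=(4,3,6,1),\quad N_2=(1,3,3,1),\quad N_3=(2,6,12,5),$$
$$N_4=(1,3,6,7),\quad N_5=(10,21,24,16).$$
*All five are semiample. An invariant divisor on $Y$ is nef if and only if it is non-negative on the one-dimensional strata.*

In §2 we fix notation and state the results we use. In §3 we list relations among boundary divisors, and in §4 we use them to restrict divisors to the boundary. The effective cone is calculated in §5, the nef cone in §§6–7, and the moving cone in §8.

## 2. Notation, definitions, and known results

We work over $\mathbb C$. Put $W=W(E_7)$. Roots have square length $2$ and are **counted up to sign**, so $E_7$ has 63 roots. We abbreviate $A_3\times A_3$ by $A_3^2$. The moving cone is the closed cone generated by the linear systems without fixed components.

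A *frame* is a set of seven mutually orthogonal roots. Every orthogonal set of roots of $E_7$ extends to a frame.

The following facts are from [HKT].

**(a)** $Y$ is a smooth projective sixfold with an action of $W$. Its interior parametrizes seven ordered points of $\mathbb P^2$ in general position, or equivalently smooth plane quartics with level two structure.

**(b)** The boundary $B$ has simple normal crossings. Its components $D_\Theta$ are indexed by the subsystems $\Theta$ of types $A_1,A_2,A_3^2,A_7$. If two components meet, the subsystems are nested or orthogonal. The general point of a component $D_\alpha$ of type $A_1$ corresponds to a quartic with one node.

**(c)** Call a rational-valued function $n$ on the roots a *relation* if $\sum n_\alpha\,\alpha^2=0$ as a quadratic form. For every relation,
$$\operatorname{div}(n):=\sum_\Theta\epsilon_\Theta\Big(\sum_{\alpha\in\Theta}n_\alpha\Big)D_\Theta\ \sim_{\mathbb Q}\ 0 ,$$
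where $\epsilon_\Theta=1,\,1,\,\frac12,\,\frac14$ for the four types.

**(d)** Three of the four types are products of moduli spaces of pointed rational curves, compatibly with the boundaries. On $\overline M_{0,m+1}$, let $\Gamma_k$ be the sum of the boundary divisors along which $k$ of the first $m$ points come together. On $\overline M_{0,m}$, let $\Delta_k$ be the sum of those separating $k$ points from $m-k$.

- For $\Theta=A_2$ we have $D_\Theta\cong\overline M_{0,4}\times\overline M_{0,7}$. The three roots of $\Theta$ cut out the boundary of the first factor. The other components meeting $D_\Theta$, of types $A_1,A_2,A_3^2,A_7$, cut out $\Gamma_2,\Gamma_3,\Gamma_4,\Gamma_5$ on the second.
- For $\Theta=A_3^2$ we have $D_\Theta\cong\overline M_{0,4}\times\overline M_{0,5}\times\overline M_{0,5}$. The root orthogonal to $\Theta$ and the two $A_7$'s containing $\Theta$ cut out the boundary of the first factor. The $A_1$'s and $A_2$'s in each copy of $A_3$ cut out $\Gamma_2$ and $\Gamma_3$ on the corresponding $\overline M_{0,5}$.
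- For $\Theta=A_7$ we have $D_\Theta\cong\overline M_{0,8}$. The subsystems of $\Theta$ of types $A_1,A_2,A_3^2$ cut out $\Delta_2,\Delta_3,\Delta_4$.

We also use two results on pointed rational curves.

**(e)** The $\Delta_k$ form a basis of the $S_m$-invariant divisor classes on $\overline M_{0,m}$, and they generate the cone of invariant effective classes [KM]. The same holds for the $\Gamma_k$ on $\overline M_{0,m+1}$ [R, §5].

**(f)** A divisor on $\overline M_{0,m}$ that is non-negative on the one-dimensional strata (F-curves) is nef if $m\le7$, or if $m\le11$ and the divisor is $S_m$-invariant [KM].

## 3. Relations among boundary divisors

For a relation $n$, let $\mu(n)$ be the vector whose four entries are the largest coefficients of $\operatorname{div}(n)$ on the components of the four types. Then $\mu(n)-\operatorname{div}(n)$ is an effective boundary divisor. It omits exactly the components where the maxima are attained.

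**Lemma 3.1.** *The following functions are relations, and $\mu$ has the stated values.*

| | attached to | values | $\mu$ |
|---|---|---|---|
| $n^1$ | a root $\alpha$ | $1$ on $\alpha$; $\frac1{10}$ on $\alpha^\perp=D_6$; $-\frac18$ on the other 32 roots | $(1,\frac34,\frac35,\frac14)$ |
| $n^2$ | $\Theta=A_2$ | $5$ on $\Theta$; $2$ on $\Theta^\perp=A_5$; $-1$ on the other 45 | $(5,15,12,5)$ |
| $n^3$ | $\Theta=A_3^2\subset D_6$ | $3$ on $\Theta$; $-2$ on the other 18 roots of $D_6$; $0$ elsewhere | not needed |
| $n^7$ | $\Theta=A_7$ | $1$ on $\Theta$; $-\frac45$ on the other 35 | $N_4$ |
| $n^F$ | a frame $F$ | $1$ on $F$; $-\frac18$ on the other 56 | $\frac14N_1$ |

*For $n^1,n^2,n^7$, the maximum in the relevant type is attained on the component to which the relation is attached.*

*Proof.* The sum of the squares of the roots of a simply laced irreducible system is its Coxeter number times the standard form on its span. Let $I$ be the standard form on the span of $E_7$, and $I_\Theta$ its part on the span of $\Theta$. The five quadratic forms are
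$$\tfrac98\cdot2I_\alpha+\tfrac9{40}\cdot10I_{D_6}-\tfrac{18}8I,\qquad 6\cdot3I_{A_2}+3\cdot6I_{A_5}-18I,$$
$$(5\cdot4-2\cdot10)I_{D_6},\qquad(\tfrac95\cdot8-\tfrac45\cdot18)I,\qquad(\tfrac98\cdot2-\tfrac{18}8)I .$$
All of them vanish.

Consider $n^1$. A subsystem of type $A_2$, $A_3^2$ or $A_7$ containing $\alpha$ has respectively $0$, $7$ or $15$ roots orthogonal to $\alpha$. This gives the coefficients $\frac34,\frac35,\frac14$. An $A_2$ or $A_3^2$ not containing $\alpha$ has coefficient at most $\frac3{10}$ or $\frac35$. An $A_7$ not containing $\alpha$ meets $\alpha^\perp$ in an $A_3^2$, and has coefficient $-\frac15$.

Consider $n^2$. The first two entries of $\mu$ are clear. Suppose $\Xi$ has $i$ roots in $\Theta$ and $j$ in $\Theta^\perp$.

- If $\Xi=A_3^2$, its coefficient is $\frac12(6i+3j-12)$. For $i=3,1,0$ we have respectively $j=6$, $j\le7$, $j\le12$. The maximum is $12$.
- If $\Xi=A_7$, its coefficient is $\frac14(6i+3j-28)$. An $A_5$ inside an $A_7$ is orthogonal to only one root of $E_7$, so $\Xi$ does not contain $\Theta^\perp$. Hence $j\le10$, with equality when $i=3$. The maximum is $5$.

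The claim for $n^7$ is immediate. Finally, subsystems of the four types contain at most $1,1,4,4$ mutually orthogonal roots. This gives $\mu(n^F)=(1,\frac34,\frac32,\frac14)$. ∎

## 4. The group $N^1(X)$ and restrictions to the boundary

Restricting $\operatorname{div}(n^2)$, $\operatorname{div}(n^3)$ or $\operatorname{div}(n^7)$ to the corresponding $D_\Theta$ determines its normal class $\nu$. Let $p$ denote the class of a point of $\overline M_{0,4}$, and use primes for the second copy of $\overline M_{0,5}$. By (c) and (d),
$$
\begin{aligned}
A_2:&\quad 15\nu+15p+2\Gamma_2+6\Gamma_3+12\Gamma_4+5\Gamma_5\equiv0,\\
A_3^2:&\quad 18\nu+18p+3(\Gamma_2+\Gamma_2')+9(\Gamma_3+\Gamma_3')\equiv0,\\
A_7:&\quad 7\nu+\Delta_2+3\Delta_3+6\Delta_4\equiv0 .
\end{aligned}
$$
Substituting for $\nu$ gives the following.

**Lemma 4.1.** *The restrictions of $(a,b,c,d)$ to components of types $A_2$, $A_3^2$ and $A_7$ are respectively*
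$$(3a-b)p+(a-\tfrac2{15}b)\Gamma_2+\tfrac35b\,\Gamma_3+(c-\tfrac45b)\Gamma_4+(d-\tfrac13b)\Gamma_5, \tag{2}$$
$$(a-c+2d)p+(a-\tfrac16c)(\Gamma_2+\Gamma_2')+(b-\tfrac12c)(\Gamma_3+\Gamma_3'), \tag{3}$$
$$(a-\tfrac17d)\Delta_2+(b-\tfrac37d)\Delta_3+(c-\tfrac67d)\Delta_4 . \tag{4}$$

**Corollary 4.2.** *The classes $B_1,B_2,B_3,B_7$ are a basis of $N^1(X)$.*

*Proof.* The interior of $Y$ is open in $\mathbb A^6$, so the boundary generates $\operatorname{Pic}Y$. Averaging over $W$ shows that the four classes span $N^1(X)$. By (e), the class (2) vanishes only when $a=b=c=d=0$. ∎

## 5. The cone of effective divisors

Let $(a,b,c,d)$ be the class of an effective divisor on $Y$ containing no boundary component. Its restriction to each $D_\Theta$ is effective, and so is its restriction to a general copy of any factor of $D_\Theta$. By (e), every coefficient in (2)–(4) is non-negative. In particular
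$$0\le b\le3a,\qquad\tfrac45b\le c\le2b,\qquad\tfrac13b\le d\le\tfrac76c,\qquad c\le a+2d. \tag{5}$$
Thus $a,b,c,d\ge0$. An invariant effective divisor is the sum of such a divisor and a non-negative combination of the $B_i$. This proves:

**Proposition 5.1.** *The effective cone of $X$ is closed and simplicial, generated by $B_1,B_2,B_3,B_7$.* ∎

## 6. The nef cone

On $\overline M_{0,m+1}$, consider an F-curve whose three parts not containing the last point have sizes $r,s,t$. The degree of $\sum z_k\Gamma_k$ on it is
$$z_{r+s}+z_{r+t}+z_{s+t}-z_r-z_s-z_t-z_{r+s+t},\qquad z_1=z_m=0 .$$
The same formula applies to $\sum z_k\Delta_k$ on $\overline M_{0,8}$, with $z_k=z_{8-k}$. Introduce the coordinates
$$l=3a-b,\qquad m=2b-c,\qquad k=-2a-b+2c-d,\qquad h=a-c+2d .$$
Lemma 4.1 gives the following degrees.

| $(r,s,t)$ | 1,1,1 | 1,1,2 | 1,1,3 | 1,2,2 | 1,1,4 | 1,2,3 | 2,2,2 |
|---|---|---|---|---|---|---|---|
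| on $\overline M_{0,7}$ | $l$ | $m$ | $l+k$ | $m+k$ | $h$ | $h+k$ | $h+2k$ |
| on $\overline M_{0,8}$ | $l$ | $m$ | $l+k$ | $m+k$ | $m$ | $m+k$ | $m+2k$ |

Up to symmetry, these are all the F-curves of the two spaces. The factors $\overline M_{0,4}$ and $\overline M_{0,5}$ give only $l,m,h$. So by (f), a class is nef on all components of $B_2+B_3+B_7$ if and only if
$$l,\ m,\ h,\ l+k,\ m+2k,\ h+2k\ \ge\ 0. \tag{6}$$

In the coordinates $(l,m,k,h)$, the cone (6) is generated by the four unit vectors and $(1,2,-1,2)$. These rays are spanned by
$$N_1=(9,0,0,0),\quad N_2=(0,3,0,0),\quad N_3=(0,0,9,0),$$
$$N_4=(0,0,0,9),\quad N_5=(9,18,-9,18). \tag{7}$$

It remains to treat curves not contained in $B_2+B_3+B_7$. We use the familiar device from $\overline M_{0,n}$ (see [GKM]) of moving an effective boundary divisor off the curve.

**Proposition 6.1.** *The nef cone of $X$ is the cone (6).*

*Proof.* Let $x=(a,b,c,d)$ be one of the $N_i$, and let $C$ be an irreducible curve not contained in $B_2+B_3+B_7$. By (b), the roots $\alpha$ with $C\subset D_\alpha$ are mutually orthogonal, so they lie in a frame $F$.

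Each $N_i$ satisfies $a>0$, $b\ge\frac34a$, $c\ge\frac32a$ and $d\ge\frac14a$. By Lemma 3.1, the divisor $x-a\operatorname{div}(n^F)$ is therefore effective. It omits $D_\alpha$ for every $\alpha\in F$, so its support does not contain $C$. Hence $x\cdot C\ge0$. ∎

Each inequality in (6) is the degree on a one-dimensional stratum. This proves the last assertion of the Theorem.

## 7. Semiampleness

**Proposition 7.1.** *Every nef $\mathbb Q$-divisor on $X$ is semiample.*

*Proof.* Semiampleness descends along the finite quotient $Y\to X$, so it suffices to treat the $N_i$ on $Y$. For $y\in Y$, let $\mathcal S$ be the set of subsystems $\Theta$ with $y\in D_\Theta$.

*The class $N_1$.* Go through $\mathcal S$ in an order refining inclusion. At each $\Theta$, extend the roots already chosen in $\Theta$ to a maximal orthogonal subset of $\Theta$. Such a subset has $1,1,4$ or $4$ elements, according to the type. Previously chosen roots outside $\Theta$ are orthogonal to $\Theta$ by (b). So the chosen roots stay mutually orthogonal, and they extend to a frame $F$.

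The coefficients of $\operatorname{div}(n^F)$ attain their maxima on every member of $\mathcal S$. Thus $N_1-4\operatorname{div}(n^F)$ is effective and misses $y$.

*The class $N_4$.* Suppose that a relation $n$ is at most $1$ everywhere and equals $1$ on every member of $\mathcal S$. Then $N_4-\operatorname{div}(n)$ is effective and misses $y$.

The maximal members of $\mathcal S$ are mutually orthogonal. Since $A_2^\perp=A_5$, $(A_3^2)^\perp=A_1$ and $A_2A_1^3\subset A_3^2A_1$, their union lies in a subsystem of type $A_7$, $A_1^7$, $A_3^2A_1$ or $A_2^3$. In the first three cases take $n^7$, $n^F$ and $n^1+\frac3{10}n^3$ respectively.

In the last case take $n=1$ on $A_2^3$, $n=-\frac13$ on the rest of the $E_6$ in its span, and $n=0$ elsewhere. This is a relation because $\frac43\cdot3-\frac13\cdot12=0$.

*The classes $N_2,N_3,N_5$.* These are nef, and big by Proposition 5.1. By adjunction, $K_Y+B$ has degree one on each F-curve of §6. So all six functionals in (6) take the value $1$ on $K_Y+B$.

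Choose $E=(a,b,c,d)$ as follows. The second column is read off from (7).

| $N$ | functionals vanishing on $N$ | $E$ | their values on $E$ |
|---|---|---|---|
| $N_2$ | $l,\ h,\ l+k,\ h+2k$ | $(\frac12,\frac14,1,1)$ | $\frac54,\frac32,1,1$ |
| $N_3$ | $l,\ m,\ h$ | $(1,1,1,1)$ | $2,1,2$ |
| $N_5$ | $l+k,\ m+2k,\ h+2k$ | $(\frac14,\frac14,1,\frac14)$ | $\frac32,\frac32,\frac74$ |

The coefficients of $B-E$ lie in $[0,1)$, so $(Y,B-E)$ is klt. The values in the last column are at least $1$. By Proposition 6.1, the class $tN-(K_Y+B-E)$ is therefore nef and big for $t\gg0$. The basepoint-free theorem [KoM, Theorem 3.3] shows that $N$ is semiample. ∎

## 8. The moving cone

All the inequalities (1) except $b\ge\frac34a$ already appear in (5). The remaining one comes from $B_1$.

**Lemma 8.1.** $B_1\cdot N_1^4\equiv0$.

*Proof.* By Borel's extension theorem [Bo], the period map of plane quartics extends across the normal crossing boundary to a morphism from $Y$ to the Satake compactification of $\mathcal A_3$. Let $\lambda$ be the pull-back of an ample class. It is non-zero and invariant, and it is a non-negative combination of the $N_i$.

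By (a), each $D_\alpha$ maps into the Satake boundary, which has dimension three. Hence $B_1\cdot\lambda^4\equiv0$, and $\lambda$ is not big on any four-dimensional stratum in $B_1$.

Such strata include a copy of $\overline M_{0,7}$ in a component of type $A_2$, and a copy of $\overline M_{0,5}\times\overline M_{0,5}$ in a component of type $A_3^2$. By (2) and (e), $N_3$ and $N_4$ are big on the first. By (3) and (e), $N_2$ and $N_5$ are big on the second. So $\lambda$ is a positive multiple of $N_1$. ∎

**Lemma 8.2.** *If $(a,b,c,d)$ is the class of an effective divisor containing no component of $B_1$, then $4b\ge3a$.*

*Proof.* Put $\varphi(x)=x\cdot B_1\cdot N_1^3\cdot N_4$. Since $N_1$ and $N_4$ are nef, $\varphi$ is non-negative on the given class. We evaluate $\varphi$ on the basis $N_1,B_7,B_3,B_2$.

- Lemma 8.1 gives $\varphi(N_1)=0$.
- By (4), $N_4$ is trivial on the components of $B_7$. Hence $\varphi(B_7)=0$.
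- By (3), $N_1$ restricts to $3(\Gamma_2+\Gamma_2')$ on each component of $B_3$. The class $\Gamma_2$ on $\overline M_{0,5}$ is pulled back from $\overline M_{0,4}$, so it has square zero. Hence $\varphi(B_3)=0$.
- By (2), the restriction of $N_1$ to a stratum $\overline M_{0,7}\subset B_1\cap B_2$ is $\frac95(2\Gamma_2+\Gamma_3+2\Gamma_4)$. This is the pull-back of the nef and big class $\frac95(2\Delta_2+\Delta_3)$ on $\overline M_{0,6}$. The class $N_4$ has degree $36$ on the fibres of the forgetful map, so $N_1^3\cdot N_4>0$ on this stratum. The other components of $B_1\cap B_2$ contribute non-negatively. Hence $\varphi(B_2)>0$.

It follows that $\varphi$ is a positive multiple of $4b-3a$. ∎

**Proposition 8.3.** *The moving cone of $X$ is the cone (1).*

*Proof.* Moving classes satisfy (1) by (5) and Lemma 8.2.

Conversely, let $x=(a,b,c,d)$ be a rational class satisfying (1). Its entries are non-negative, so its stable base locus lies in $B$. That locus is $W$-invariant. It therefore suffices to find, for each type, an effective representative of $x$ omitting one component of that type. Taking the norm of a general section then shows that $x$ moves on $X$.

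*Types $A_1$, $A_2$, $A_7$.* The inequalities (1) give, entry by entry,
$$x\ge a\,(1,\tfrac34,\tfrac35,\tfrac14),\qquad x\ge\tfrac b{15}(5,15,12,5),\qquad x\ge\tfrac d7(1,3,6,7).$$
By Lemma 3.1 we may take
$$x-a\operatorname{div}(n^1),\qquad x-\tfrac b{15}\operatorname{div}(n^2),\qquad x-\tfrac d7\operatorname{div}(n^7).$$

*Type $A_3^2$.* Fix $\Theta=A_3^2$, and let $\alpha$ be the root orthogonal to it. Put
$$s=\tfrac1{18}(c-\tfrac35a)\ge0,\qquad n=a\,n^1+s\,n^3 .$$
Then $n$ equals $a$ on $\alpha$, equals $\frac c6$ on $\Theta$, is at most $\frac c6$ on the rest of $\alpha^\perp$, and equals $-\frac a8$ elsewhere. Thus $x-\operatorname{div}(n)$ omits $D_\Theta$. To see that it is effective, we bound the coefficient of $\operatorname{div}(n)$ on each $D_\Xi$.

- For $\Xi=A_1$ it is at most $\max(a,\frac c6)=a$.
- For $\Xi=A_2$ it is $\frac34a$ if $\alpha\in\Xi$, and at most $\frac c2$ otherwise. Both are at most $b$.
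- For $\Xi=A_3^2$ it is at most $\frac14a+\frac7{12}c\le c$ if $\alpha\in\Xi$, and at most $c$ otherwise.

For $\Xi=A_7$, write $\alpha^\perp=\{e_i\pm e_j\}$, with $\Theta=D_3\times D_3$ given by the partition $123|456$. There are three cases.

- If $\alpha\in\Xi$, then $\Xi\cap\alpha^\perp=A_5$ has one root for each pair $\{i,j\}$. Six lie in $\Theta$ and nine do not. So $n^3$ contributes zero, and the coefficient is $\frac a4\le d$.
- If $\Xi\cap\alpha^\perp=\Theta$, the coefficient is $-\frac a5+9s=\frac12(c-a)\le d$.
- Otherwise $\Xi\cap\alpha^\perp$ is the $D_3\times D_3$ of another partition. Four of its roots lie in $\Theta$ and eight do not. The coefficient is $-\frac a5-s\le0$. ∎

Solving (1), we find that the moving cone is generated by $N_1,N_2,N_3,N_4$ and
$$(4,3,6,7),\quad(5,15,12,5),\quad(5,15,12,14),\quad(20,15,12,5),\quad(20,15,12,14).$$

**Corollary 8.4.** *Every prime divisor on $X$ other than the four boundary divisors is big, and has a multiple moving without fixed components. In particular, every non-constant morphism from $X$ to a projective variety is generically finite onto its image. The same holds for any normal projective variety isomorphic to $X$ in codimension one.*

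*Proof.* Such a divisor satisfies (1) by (5) and Lemma 8.2, so a multiple of it moves by the proof of Proposition 8.3. A non-zero vector satisfying (1) has four positive entries, so it is big by Proposition 5.1. For the last two assertions, apply this to the pull-back of a general hyperplane section. ∎

**Remark.** Propositions 6.1, 7.1 and 8.3 verify necessary conditions for $X$ to be a Mori dream space. We have not proved finite generation of the Cox ring of $X$.
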